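\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\SigmaTwo}{\Sigma_2^p}
\newcommand{\ThetaTwo}{\Theta_2^p}
\newcommand{\AJRE}{\texttt{AJR-E}}
\newcommand{\SJRE}{\texttt{SJR-E}}
\newcommand{\sat}{\texttt{$\neg\forall\exists$3SAT}}
\newcommand{\vcmember}{\texttt{VertexCoverMember}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\pav}{pav}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Sharp Thresholds for the Complexity of\\ Strong and Average Justified Representation}
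\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an approval-based election with $k$ winners, average justified representation (AJR) asks that every $\ell$-cohesive group have average satisfaction at least $\ell$. Strong justified representation (SJR) asks the same of each member. Ai and Tao proved that deciding whether such a committee exists is $\SigmaTwo$-complete for AJR and $\ThetaTwo$-complete for SJR. We determine how far the demands can be lowered before this hardness disappears.

For AJR the threshold is $\tau(\ell,k)=\ell-1+\frac{\ell+1}{k+1}$. A committee meeting $\tau$ can always be found in polynomial time, and $\tau$ is the best possible guarantee for every $\ell$ and $k$. For every efficiently computable demand between $\tau$ and $\ell$ that exceeds $\tau$ by an inverse polynomial, even at a single level $\ell$ for each $k$, existence is $\SigmaTwo$-complete. Moreover, for every $\eta>0$ it is $\SigmaTwo$-hard to distinguish elections with an AJR committee from elections where no committee achieves $\ell-1+k^{-1+\eta}$. For SJR with additive slack $\beta$, existence is known to be trivial when $\beta\ge k-1$. We show that it is $\ThetaTwo$-complete for every smaller slack, also in the presence of a multiplicative slack of up to $k/4$.
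\end{abstract}

\section{Introduction}

In an \emph{approval-based multiwinner election}, each of $n$ voters marks the candidates she approves, and a committee of $k$ candidates is elected. A voter's \emph{satisfaction} is the number of winners she approves. A group of at least $\ell n/k$ voters who agree on $\ell$ candidates is called \emph{$\ell$-cohesive}, and proportionality suggests that it deserves $\ell$ seats~\cite{ABC17}. \emph{Strong justified representation} (SJR), also called individual representation~\cite{BIMP25}, demands satisfaction $\ell$ for every member of such a group. \emph{Average justified representation} (AJR) demands satisfaction $\ell$ on average~\cite{FEL17,HTX26}.

These demands cannot always be met. Take four parties with two candidates each, and let $k=3$. Each pair of parties is approved by one voter, and each triple of parties by three voters, so $n=18$. Any committee leaves some party without a seat. The twelve supporters of this party are $2$-cohesive, and each winner is approved by exactly seven of them. Their average satisfaction is therefore $7/4$.

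Ai and Tao~\cite{AT26} proved that deciding the existence of an AJR committee is $\SigmaTwo$-complete, and that deciding the existence of an SJR committee is $\ThetaTwo$-complete. Their reductions concern the exact demand $\ell$. In their AJR reduction, for instance, the violated group falls short by only an inverse polynomial. At the other extreme, average satisfaction $\ell-1$ is always achievable in polynomial time~\cite{AEH18}. This leaves room for the hope that a demand such as $\ell-\frac12$ or $\ell/2$ is easier to handle.
\textbf{We ask how far the demands of AJR and SJR can be lowered before the existence problem becomes easier.}

\subsection{Our Results}

For both axioms, the full hardness persists down to the point where a committee is guaranteed to exist. For AJR we first locate this point. It is
\[
  \tau(\ell,k)=\ell-1+\frac{\ell+1}{k+1}.
\]
A committee giving every $\ell$-cohesive group average satisfaction $\tau(\ell,k)$ can be computed in polynomial time, and no larger value can be guaranteed for any pair $\ell\le k$ (Theorem~\ref{thm:tau}). The example above is the case $\tau(2,3)=7/4$.

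Our main result is that the problem is $\SigmaTwo$-complete immediately above $\tau$ (Theorem~\ref{thm:threshold}). It suffices to raise the demand by an inverse polynomial at one level $\ell$, which may depend on $k$. AJR itself is the top of this range.

The hardness also survives a large gap (Theorem~\ref{thm:gap}). It is $\SigmaTwo$-hard to tell whether an AJR committee exists or no committee reaches even $\ell-1+k^{-1+\eta}$. Since $\tau(\ell,k)\ge\ell-1+\frac2{k+1}$, the exponent $-1$ is optimal. For demands that do not depend on $k$, we separate the trivial, NP-complete and $\SigmaTwo$-complete cases (Theorem~\ref{thm:fixed}). In particular, the demands $\ell-\delta$ for $0\le\delta<1$ and $\rho\ell$ for $0<\rho\le1$ are all $\SigmaTwo$-complete.

For SJR we consider the demand $(\ell-\beta)/\alpha$ of Brill et al.~\cite{BIMP25}, which can always be met when $\beta\ge k-1$. We prove $\ThetaTwo$-completeness for all $\beta<k-1$ and $1\le\alpha\le k/4$ (Corollary~\ref{cor:IR}). SJR itself is the case $\alpha=1$, $\beta=0$.

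Two questions remain open. First, for distinguishing AJR from $\tau$ plus an arbitrarily small inverse polynomial, we prove only coNP-hardness. Second, our classification of demands independent of $k$ omits those that never become constant but are bounded or grow extremely slowly.

\subsection{Related Work}

\paragraph{Related work on the existence problems.}
The closest work is that of Ai and Tao~\cite{AT26}, whose two completeness theorems are special cases of Theorems~\ref{thm:threshold} and~\ref{thm:sjr}. We borrow three of their ideas. The committee encodes the existential assignment through candidates that help only the groups disagreeing with it. Forced candidates supply a base satisfaction. For SJR, a vertex cover competes with clique certificates for a fixed number of seats. What is new is chiefly the embedding of the hard instance into an election that is extremal for $\tau$.

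Earlier, Janeczko and Faliszewski~\cite{JF22} studied the average version with the demand function given in the input. They proved NP-hardness, coNP-hardness and membership in $\SigmaTwo$, as well as NP-completeness when the demand is a constant function. They left open the case where the demand at level $1$ is a constant strictly between $0$ and $1$, which Theorem~\ref{thm:fixed} addresses. Brill et al.~\cite{BIMP25} proved NP-hardness for SJR and showed that no slack $\beta<k-1$ guarantees existence. Their example uses a large block of voters who approve everything, and so do we.

\paragraph{On guaranteed average satisfaction.}
Proportional Approval Voting (PAV) and its local-search version guarantee more than $\ell-1$, and no positive constant can be added to this bound~\cite{SLES17,AEH18}. The impossibility examples there give a bound of order $2/k$ for $\ell=1$, and our party gadget generalizes them. Skowron~\cite{Sko21} bounds the \emph{proportionality degree} of many rules, under a slightly different definition. Lu et al.~\cite{LPA22} give tight bounds, independent of $k$, for non-integral cohesiveness. Our algorithm and swap argument are those of~\cite{AEH18}; we sharpen the estimate by using that satisfactions are integers. To our knowledge, the exact value $\tau(\ell,k)$ has not been determined before.

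\section{Preliminaries}

An \emph{election} consists of voters $N=[n]$, candidates $C$, ballots $A_i\subseteq C$, and a committee size $1\le k\le|C|$. A \emph{committee} is a set $W\subseteq C$ of size $k$. For a voter $i$ and a nonempty group $H\subseteq N$, write
\[
  S_W(i)=|A_i\cap W|,\qquad S_W(H)=\sum_{i\in H}S_W(i),\qquad \avg_W(H)=\frac{S_W(H)}{|H|}.
\]

\begin{definition}[Cohesive Group]
For $1\le\ell\le k$, a group $H$ is \emph{$\ell$-cohesive} if $|H|\ge\ell n/k$ and $|\bigcap_{i\in H}A_i|\ge\ell$. We call $\ell$ the \emph{level}, $n/k$ the \emph{quota}, and the members of $\bigcap_{i\in H}A_i$ the \emph{common candidates} of $H$.
\end{definition}

\begin{definition}[Demand]
A \emph{demand} is a function $f$ that assigns a rational number $f(\ell,k)\in[0,\ell]$ to each pair $1\le\ell\le k$ and is computable in time polynomial in $k$.
\end{definition}

\begin{definition}[$f$-AJR and $f$-SJR]
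A committee $W$ satisfies \emph{$f$-AJR} if $\avg_W(H)\ge f(\ell,k)$ for every $\ell$ and every $\ell$-cohesive group $H$. It satisfies \emph{$f$-SJR} if $S_W(i)\ge f(\ell,k)$ for every member $i$ of every such group. The problems $f$-\AJRE{} and $f$-\SJRE{} ask whether a given election has such a committee.
\end{definition}

The demand $f$ is fixed and is not part of the input. The choice $f(\ell,k)=\ell$ gives AJR and SJR. Our constructions have an integer quota $\lambda$. We always build at most $k\lambda$ voters and then add voters with empty ballots until $n=k\lambda$. These voters lie in no cohesive group.

\subsection{Complexity Basics}\label{sec:basics}

Recall that $\SigmaTwo=\mathrm{NP}^{\mathrm{NP}}$, and that $\ThetaTwo$ is polynomial time with logarithmically many NP queries. All reductions are Karp reductions. We use two complete problems.

\begin{definition}[\vcmember]
Given a graph $G$ and a vertex $u$, decide whether some minimum vertex cover of $G$ contains $u$. This problem is $\ThetaTwo$-complete~\cite{HSV05}.
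\end{definition}

\begin{definition}[\sat]
Given a 3-CNF formula $\varphi(x,y)$ with $x=(x_1,\dots,x_\nu)$, decide whether $\exists x\,\forall y\,\neg\varphi(x,y)$. This problem is $\SigmaTwo$-complete~\cite{Sto76}, and its restriction to $\nu=0$ is coNP-complete.
\end{definition}

We may assume that $\varphi$ has $m\ge2$ clauses, all nonempty. We translate $\varphi$ into a graph $G_\varphi$ as in Karp's reduction to \textsc{Clique}~\cite{Kar72}. For each $i\in[\nu]$ there is a part with two vertices $(i,0)$ and $(i,1)$, where $(i,b)$ asserts $x_i=b$. For each clause there is a part with one \emph{clause vertex} per literal, asserting that this literal is true. Two vertices are adjacent if they lie in different parts and their assertions do not contradict each other.

Let $v$ be the number of vertices, let $E$ be the edge set, and put $s=\nu+m\le v$. An $s$-clique $S$ has one vertex in each part, so it determines an assignment $\xi(S)\in\{0,1\}^\nu$. Clearly $\varphi(x,\cdot)$ is satisfiable if and only if some $s$-clique has $\xi(S)=x$. Hence
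\begin{equation}\label{eq:yes}
  \varphi\text{ is a yes-instance}\iff\text{there is an $x$ with $\xi(S)\ne x$ for every $s$-clique $S$.}
\end{equation}
An \emph{$(i,b)$-edge} is an edge joining $(i,b)$ to a clause vertex. An $s$-clique $S$ contains an $(i,b)$-edge if and only if $\xi(S)_i=b$.

\subsection{On the Best Guarantee for Average Satisfaction}

\begin{theorem}\label{thm:tau}
Let $\tau(\ell,k)=\ell-1+\frac{\ell+1}{k+1}$.
\begin{enumerate}
\item[(a)] Every election has a $\tau$-AJR committee, and one can be found in polynomial time.
\item[(b)] For all $1\le\ell\le k$ there is an election with committee size $k$ in which every committee leaves some $\ell$-cohesive group with average satisfaction at most $\tau(\ell,k)$.
\end{enumerate}
\end{theorem}

Part (b) is proved in Sect.~\ref{sec:party}.

\begin{proof}[Proof of (a)]
Let $\pav(W)=\sum_{i\in N}\sum_{j=1}^{S_W(i)}1/j$ and $\delta=(k+1)^{-3}$. Start with any committee, and exchange a winner for a non-winner as long as some exchange raises $\pav$ by at least $\delta$. There are at most $nk/\delta$ exchanges. Let $W$ be the result.

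Suppose an $\ell$-cohesive group $H$ has $\avg_W(H)<\tau$, where $\tau=\tau(\ell,k)\le\ell$. Then some common candidate $d$ of $H$ is not in $W$. Put $W^+=W\cup\{d\}$, and for $d'\in W^+$ let
\[
  \Delta(d')=\pav(W^+)-\pav(W^+\setminus\{d'\})=\sum_{i:\,d'\in A_i}\frac1{S_{W^+}(i)}.
\]
These $k+1$ numbers sum to at most $n$. The stopping rule gives $\Delta(d)<\Delta(d')+\delta$ for every $d'\in W^+$. Averaging yields $\Delta(d)<\frac n{k+1}+\delta$.

On the other hand, every integer $u\ge0$ satisfies $(u-\ell)(u-\ell+1)\ge0$, which rearranges to
\[
  \frac1{u+1}\ge\frac{2\ell-u}{\ell(\ell+1)}.
\]
Since $(k+1)\tau$ is an integer, $S_W(H)\le\tau|H|-\frac1{k+1}$. Also $2\ell-\tau=\frac{(\ell+1)k}{k+1}$. Therefore
\[
  \Delta(d)\ge\frac{2\ell|H|-S_W(H)}{\ell(\ell+1)}
  \ge\frac{k|H|}{\ell(k+1)}+\frac1{\ell(\ell+1)(k+1)}
  \ge\frac n{k+1}+\delta,
\]
a contradiction.
\end{proof}

\section{Complexity Result for AJR}

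This section proves three theorems. The first shows that $\tau$ is the threshold for $\SigmaTwo$-completeness.

\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f\ge\tau$ be a demand. Suppose there is a constant $c$ such that, for every sufficiently large $k$, some level $\ell$ has $f(\ell,k)\ge\tau(\ell,k)+k^{-c}$. Then $f$-\AJRE{} is $\SigmaTwo$-complete.
\item[(b)] Let $f(\ell,k)=\min\{\ell,\ \ell-1+\frac\gamma{k+1}\}$ for a rational constant $\gamma\ge0$. If $\gamma\le2$, an $f$-AJR committee always exists. If $\gamma>2$, then $f$-\AJRE{} is $\SigmaTwo$-complete.
\end{enumerate}
\end{theorem}

If the denominators of $f$ are polynomially bounded in $k$, the margin in (a) follows from the strict inequality $f(\ell,k)>\tau(\ell,k)$. The second theorem concerns approximation.

\begin{theorem}\label{thm:gap}
Fix a rational $\eta\in(0,1)$ and a positive integer $c$.
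\begin{enumerate}
\item[(a)] It is $\SigmaTwo$-hard to distinguish elections with an AJR committee from elections in which every committee leaves some $\ell$-cohesive group with average satisfaction below $\ell-1+k^{-1+\eta}$.
\item[(b)] It is coNP-hard to distinguish elections with an AJR committee from elections with no $f$-AJR committee, where $f(\ell,k)=\min\{\ell,\ \tau(\ell,k)+k^{-c}\}$.
\end{enumerate}
\end{theorem}

A committee can be checked with one NP query. So by (a), unless $\SigmaTwo=\mathrm P^{\mathrm{NP}}$, even a polynomial-time rule with an NP oracle cannot achieve $\ell-1+k^{-1+\eta}$ on all elections that admit AJR.

The third theorem treats demands $f(\ell)$ that do not depend on $k$. An $\ell$-cohesive group is cohesive at all lower levels, so we may take $f$ nondecreasing. Call $f$ \emph{steadily unbounded} if there is an integer $c$ with $f(\ell^c)\ge f(\ell)+1$ for all large $\ell$. Growth like $\log\log\ell$ is enough.

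\begin{theorem}\label{thm:fixed}
Let $f(\ell)$ be a nondecreasing demand independent of $k$. If $f(\ell)\le\ell-1$ for all $\ell$, an $f$-AJR committee always exists. Otherwise, $f$-\AJRE{} is NP-complete if $f$ is eventually constant, and $\SigmaTwo$-complete if $f$ is steadily unbounded.
\end{theorem}

Membership in $\SigmaTwo$ holds for every demand: guess $W$, and check the inequality for all pairs $(\ell,H)$ with $H$ $\ell$-cohesive. For hardness, Sects.~\ref{sec:party} and~\ref{sec:clique} introduce two gadgets, and Sects.~\ref{sec:thresholdred} and~\ref{sec:gapred} combine them in two reductions.

\subsection{A Party Gadget}\label{sec:party}

The first gadget claims $p$ seats with fewer than $p$ quotas of voters. Let $1\le t<p$ be integers and let $\eps\in[0,1]$ be rational. There are $p$ \emph{parties}, numbered $0,\dots,p-1$, each consisting of $t$ candidates. To approve a party means to approve all its candidates.

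Let $\Gamma$ be a $2$-transitive group of permutations of the parties. Fix a set $T$ of $t$ parties and a set $T'$ of $t+1$ parties. For every $g\in\Gamma$, create
\[
  \mu=\frac{(1-\eps)p\lambda}{|\Gamma|}\text{ voters approving }g(T),
  \qquad
  \mu'=\frac{\eps tp\lambda}{(t+1)|\Gamma|}\text{ voters approving }g(T').
\]
Here $\lambda$ is a positive integer for which $\mu$ and $\mu'$ are integers. We call this gadget $\mathcal P(p,t,\eps)$ and write $N_j$ for the set of voters approving party $j$. It is \emph{isolated} in an election if its voters approve no other candidates and its candidates have no other supporters.

In the reductions, $p$ is a power of two and $\Gamma$ is the group of the $p(p-1)$ maps $u\mapsto au+b$, $a\ne0$, on the field with $p$ elements. The gadget is then constructible in time polynomial in $p$ and $\lambda$.

\begin{lemma}\label{lem:party}
The gadget $\mathcal P(p,t,\eps)$ has the following properties.
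\begin{enumerate}
\item[(i)] It has $p\lambda\bigl(1-\frac\eps{t+1}\bigr)$ voters.
\item[(ii)] Each $N_j$ has $t\lambda$ voters. Exactly $\eps t\lambda$ of them approve $t+1$ parties, and the others approve $t$.
\item[(iii)] For $j\ne j'$, we have $|N_j\cap N_{j'}|=t\lambda(t-1+\eps)/(p-1)$.
\end{enumerate}
If the gadget is isolated in an election with quota $\lambda$, then also:
\begin{enumerate}
\item[(iv)] A committee with fewer than $p$ candidates from the gadget leaves some $t$-cohesive group with average satisfaction at most $t-1+\eps$.
\item[(v)] A committee with a candidate from every party gives average satisfaction at least $\ell$ to every $\ell$-cohesive group containing a voter of the gadget.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of voters is $|\Gamma|(\mu+\mu')$, which gives (i). By transitivity, party $j$ lies in $g(T)$ for $t|\Gamma|/p$ elements $g$, and in $g(T')$ for $(t+1)|\Gamma|/p$ elements. This gives (ii). By $2$-transitivity, $|N_j\cap N_{j'}|$ is the same for all $j'\ne j$. By (ii), these $p-1$ numbers sum to $t\lambda(t-1+\eps)$, which gives (iii).

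In (iv), some party $j$ has no winner. The group $N_j$ is $t$-cohesive, and by (iii) its total satisfaction is at most $t\lambda(t-1+\eps)$. In (v), the group lies inside some $N_j$, so $\ell\le t$, and each of its members has satisfaction at least $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}(b)]
Take $\mathcal P(k+1,\ell,\frac{\ell+1}{k+1})$ with $\Gamma$ the symmetric group. By (i) it has exactly $k\lambda$ voters, so with committee size $k$ the quota is $\lambda$. Now apply (iv).
\end{proof}

\subsection{A Clique Gadget}\label{sec:clique}

The second gadget creates one cohesive group for each clique of a graph. It adapts the classical reduction from \textsc{Clique} to \textsc{Balanced Biclique}~\cite{Joh87}. Almost all of its voters are common to all these groups.

\begin{lemma}\label{lem:clique}
Let $L\ge1$ and $s\ge2$, put $z=\binom s2$, and let $w,\lambda$ be positive integers with $zw\le L\lambda$. Consider a graph whose vertex set $V$ consists of $L+s$ candidates. Suppose that a set $Z$ of $L\lambda-zw$ \emph{sponsors} approves all of $V$, that for each edge $e$ there are $w$ \emph{edge voters} whose ballots meet $V$ in $V\setminus e$, and that nobody else approves a candidate in $V$.

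For an $s$-clique $S$, let $K(S)$ consist of $Z$ and the edge voters of all edges inside $S$. Then $|K(S)|=L\lambda$, and the groups $K(S)$ are exactly the groups of at least $L\lambda$ voters with at least $L$ common candidates in $V$.
\end{lemma}

\begin{proof}
The group $K(S)$ has $L\lambda$ voters, and they all approve the $L$ candidates in $V\setminus S$. Conversely, let $H$ have at least $L\lambda$ voters and at least $L$ common candidates in $V$. Let $S$ be the set of candidates in $V$ that are not common, so $|S|\le s$. Every edge voter in $H$ belongs to an edge inside $S$. Thus $|H|\le|Z|+\binom{|S|}2w\le L\lambda$. Equality forces $S$ to be an $s$-clique and $H=K(S)$.
\end{proof}

\subsection{Reduction from \sat{} at the Threshold}\label{sec:thresholdred}

Fix a demand $f$ and a positive integer $c$. For a given $k$, write $\sigma_\ell=f(\ell,k)-(\ell-1)$. Let $\varphi$ be an instance of \sat{}, with $G_\varphi$, $v$, $s$ and $E$ as in Sect.~\ref{sec:basics}. Call integers $(k,p,r,L,t)$ \emph{admissible} if
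\begin{enumerate}
\item[(A1)] $p$ is a power of two, $r\ge0$, $k+1=(r+1)p$, $v\le L\le p-2$, and $1\le t<p$;
\item[(A2)] $\sigma_L\ge k^{-c}$ and $\sigma_t\ge k^{-c}$;
\item[(A3)] $\dfrac{p\,\sigma_L}{L+1}+\dfrac{rp\,\sigma_t}{t+1}\ge1+k^{-c}$.
\end{enumerate}

\begin{lemma}\label{lem:main}
Given $\varphi$ and admissible parameters, one can construct in time polynomial in $k$ an election that has an $f$-AJR committee if and only if $\varphi$ is a yes-instance.
\end{lemma}

\paragraph{The construction.}
Put
\[
  Q=k^{c+3},\qquad \lambda=Q(p-1)(L+1)(t+1),\qquad w=L\lambda/Q,\qquad z=\tbinom s2.
\]
For $\ell\in\{L,t\}$, let $\eps_\ell$ be the largest multiple of $1/Q$ strictly below $\sigma_\ell$, and abbreviate $\eps=\eps_L$. Then
\begin{equation}\label{eq:eps}
  \ell-1+\eps_\ell<f(\ell,k)\le\ell-1+\eps_\ell+1/Q,
  \qquad k^2/Q\le\eps_\ell<1.
\end{equation}
Both $z$ and $|E|$ are at most $k^2/2$. The committee size is $k$, and the election is built as follows.

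\begin{enumerate}
\item Take $r$ isolated copies of $\mathcal P(p,t,\eps_t)$ and one \emph{main} copy of $\mathcal P(p,L,\eps)$. The choice of $\lambda$ makes all multiplicities integral. Below, $N_j$ denotes the supporters of party $j$ in the main copy \emph{before} the following changes.

\item Pad $G_\varphi$ with isolated vertices to a vertex set $V$ of size $L+s$, and replace the candidates of party $0$ in the main copy by $V$. Choose $zw$ voters of $N_0$ who approve $L+1$ parties, and delete party $0$ from their ballots. There are enough such voters, since $zw\le\eps L\lambda$ by~\eqref{eq:eps}. The remaining $L\lambda-zw$ voters of $N_0$ approve all of $V$ and are the sponsors.

\item For each $i\in[\nu]$, split party $i$ of the main copy into two nonempty sets $B_i^0$ and $B_i^1$. This is possible because $\nu\le p-2$ and $L\ge2$.

\item For each $e\in E$, add $w$ identical edge voters. They approve $V\setminus e$ and $L$ of the parties $1,\dots,p-1$ of the main copy. If $e$ is an $(i,b)$-edge, these $L$ parties are chosen to exclude party $i$, and the voters also approve $B_i^{1-b}$. This is possible because $L\le p-2$.
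\end{enumerate}

Let $P$ be the set of edge voters. Then
\begin{equation}\label{eq:pool}
  |P|=|E|w\le\frac{k^2}{2Q}L\lambda\le\tfrac12k^{-c}\lambda.
\end{equation}
By Lemma~\ref{lem:party}(i), (A3) and $\eps_\ell\ge\sigma_\ell-1/Q$, the party gadgets together have at most
\[
  (k+1)\lambda-(1+k^{-c})\lambda+\frac{(k+1)\lambda}{2Q}\le k\lambda-\tfrac12k^{-c}\lambda
\]
voters. So there are at most $k\lambda$ voters, and we pad to make the quota $\lambda$.

\paragraph{High-level intuitions.}
There are $k+1$ parties and $k$ seats, and the supporters of an ordinary party just miss their demand if it gets no seat. So the committee must omit party $0$ of the main copy and give every other party one seat. Its only relevant freedom is whether the winner of party $i$ lies in $B_i^0$ or $B_i^1$, and this encodes $x_i$. The supporters of party $0$ are $L$-cohesive only together with the edge voters of a clique. Such a group also just misses its demand, unless the clique disagrees with $x$. Since the shortfall is tiny, very few edge voters are needed to repair it, and this is why a tiny margin in (A3) suffices.

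\paragraph{Formal proof for the validity of the construction.}
Call a committee \emph{$x$-canonical} if it contains no candidate of $V$, exactly one candidate from each of the other $k$ parties, and a candidate from $B_i^{x_i}$ for every $i\in[\nu]$. Such committees exist for every $x\in\{0,1\}^\nu$. Define
\[
  \bar u=L+\eps-\frac{L-1+\eps}{p-1},\qquad \theta=\min\{L,\ \bar u-k^2/Q\}.
\]
As $L\le p-2$ and $p-1\le k$, we have $\bar u\ge L-1+\eps+1/k$. Since $1/k\ge(k^2+1)/Q$, inequality~\eqref{eq:eps} gives
\begin{equation}\label{eq:theta}
  L-1\le f(L,k)\le\theta\le L.
\end{equation}

\begin{proposition}\label{prop:canonical}
Let $W$ be $x$-canonical.
\begin{enumerate}
\item[(i)] For an $s$-clique $S$, we have $\avg_W(K(S))<f(L,k)$ if and only if $\xi(S)=x$.
\item[(ii)] Every $\ell$-cohesive group $H$ that is not of the form $K(S)$ satisfies $\avg_W(H)\ge\ell$, or else $\ell=L$ and $\avg_W(H)\ge\theta$.
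\end{enumerate}
\end{proposition}

\begin{proof}
Every voter of the main copy has satisfaction between $L-1$ and $L+1$. Every edge voter has satisfaction $L$, except that the voters of an $(i,b)$-edge with $x_i\ne b$ have satisfaction $L+1$.

(i) By Lemma~\ref{lem:party}(ii), $\avg_W(N_0)=L-1+\eps$. The group $K(S)$ arises from $N_0$ by replacing $zw$ voters of satisfaction $L$ with $zw$ edge voters. If $\xi(S)=x$, all these edge voters have satisfaction $L$, and the average stays $L-1+\eps$. Otherwise at least $w$ of them have satisfaction $L+1$, and the average rises by at least $w/(L\lambda)=1/Q$. Now use~\eqref{eq:eps}.

(ii) Groups meeting an isolated copy are covered by Lemma~\ref{lem:party}(v). So suppose $H$ consists of voters of the main copy and edge voters. By~\eqref{eq:pool}, each candidate they approve has fewer than $(L+1)\lambda$ supporters, so $\ell\le L$. If $\ell<L$, every member has satisfaction at least $L-1\ge\ell$.

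Let $\ell=L$. By Lemma~\ref{lem:clique}, $H$ has a common candidate outside $V$, say in party $j\ne0$. Thus $H\subseteq N_j\cup P$. Since $|H|\ge L\lambda=|N_j|$, we get $|N_j\setminus H|\le|P|$. Lemma~\ref{lem:party}(ii) and (iii) give
\[
  S_W(N_j)=L\lambda(L+\eps)-|N_j\cap N_0|=L\lambda\bar u.
\]
By~\eqref{eq:theta}, the difference $S_W(i)-\theta$ is nonnegative on $P$ and at most $2$ on $N_j$. Using~\eqref{eq:pool},
\[
  \sum_{i\in H}\bigl(S_W(i)-\theta\bigr)\ge L\lambda(\bar u-\theta)-2|P|\ge L\lambda\bigl(\bar u-\theta-k^2/Q\bigr)\ge0.\qedhere
\]
\end{proof}

\paragraph{Completeness.}
Let $\varphi$ be a yes-instance, and take $x$ as in~\eqref{eq:yes}. Each group $K(S)$ has exactly $L\lambda$ members, all of satisfaction at least $L-1$, so only its level-$L$ demand matters. By Proposition~\ref{prop:canonical} and~\eqref{eq:theta}, every $x$-canonical committee satisfies $f$-AJR.

\paragraph{Soundness.}
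Let $W$ satisfy $f$-AJR. By Lemma~\ref{lem:party}(iv) and~\eqref{eq:eps}, it has at least $p$ candidates in each isolated copy. This leaves at most $p-1$ seats for the main copy, including $V$.

Suppose a party $j\ne0$ of the main copy has no winner. By Lemma~\ref{lem:party}(iii), each winner in the main copy is approved by at most $L\lambda(L-1+\eps)/(p-1)$ voters of $N_j$. Hence the $L$-cohesive group $N_j$ has average satisfaction at most $L-1+\eps<f(L,k)$, a contradiction.

So the parties $1,\dots,p-1$ use all $p-1$ seats. The isolated copies then have exactly $p$ winners each, and we may redistribute these so that each of their parties has one, without affecting the main copy or the edge voters. The resulting committee is $x$-canonical for some $x$ and gives each $K(S)$ the same satisfaction as $W$. By Proposition~\ref{prop:canonical}(i), no $s$-clique has $\xi(S)=x$. By~\eqref{eq:yes}, $\varphi$ is a yes-instance. This proves Lemma~\ref{lem:main}.

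\medskip
It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $q$ be the least power of two that is at least $v+2$ and at least a sufficiently large constant.

(a) We may assume that $c$ is a positive integer. Put $k=2q-1$, and find a level $t$ with $f(t,k)\ge\tau(t,k)+k^{-c}$. Since $\tau(k,k)=k$, we have $t\le k-1$. Moreover,
\[
  \sigma_t\ge\frac{t+1}{k+1}+k^{-c},\qquad\text{and}\qquad
  \sigma_\ell\ge\frac{\ell+1}{k+1}\ge\frac1k\quad\text{for all }\ell.
\]
If $t\ge v$, take $r=0$, $p=2q$ and $L=t$. If $t<v$, take $r=1$, $p=q$ and $L=v$. In both cases (A1) and (A2) hold, and the left side of (A3) is at least
\[
  \frac{(r+1)p}{k+1}+\frac{p\,k^{-c}}{t+1}\ge1+k^{-c}.
\]
Lemma~\ref{lem:main} applies.

(b) If $\gamma\le2$, then $f\le\tau$ and Theorem~\ref{thm:tau} applies. If $\gamma>2$, fix a positive integer $r$ with $\frac r{r+1}\cdot\frac\gamma2>1$. Take $c=1$, $p=q$, $k=(r+1)q-1$, $L=v$ and $t=1$. For large $k$ we have $\sigma_L=\sigma_t=\frac\gamma{k+1}\ge\frac1k$, and the second term of (A3) equals $\frac r{r+1}\cdot\frac\gamma2\ge1+\frac1k$. Lemma~\ref{lem:main} applies again.
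\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(b)]
Let $\nu=0$, so that the question is whether $\varphi$ is unsatisfiable. Take $r=0$ and $L=t=v$, and let $p=k+1$ be the least power of two with $k\ge2v+1$. Then $\sigma_L=\frac{L+1}{k+1}+k^{-c}$, and the parameters are admissible. If $\varphi$ is satisfiable, Lemma~\ref{lem:main} shows that no $f$-AJR committee exists.

If $\varphi$ is unsatisfiable, there is no $s$-clique and hence no group $K(S)$. Since $\eps\ge\frac{L+1}{k+1}$,
\[
  \bar u-L=\frac{\eps(k-1)-(L-1)}k\ge\frac{2(k-L)}{k(k+1)}\ge\frac1k.
\]
Thus $\theta=L$, and by Proposition~\ref{prop:canonical}(ii) a canonical committee satisfies AJR.
\end{proof}

\subsection{Reduction from \sat{} with a Gap}\label{sec:gapred}

\begin{lemma}\label{lem:gap}
Fix an integer $t\ge1$ and a rational $\eta\in(0,1)$. Given $\varphi$ and integers $1\le a<L$ with $L\ge v$, one can construct in time polynomial in $L$ an election with $k>L$ and the following properties.
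\begin{enumerate}
\item[(i)] If $\varphi$ is a yes-instance, some committee gives every $\ell$-cohesive group average satisfaction at least $\min\{\ell,a\}$ when $\ell<L$, and at least $\ell$ when $\ell\ge L$.
\item[(ii)] If $\varphi$ is a no-instance, every committee leaves a $t$-cohesive group with average satisfaction below $t-1+k^{-1+\eta}$, or an $L$-cohesive group with average satisfaction at most $a$.
\end{enumerate}
\end{lemma}

\paragraph{The construction.}
Pad $G_\varphi$ with isolated vertices to a vertex set $V$ of size $L+s$, and let $M=L^2v^2$. Besides $V$, take disjoint candidate sets $D_1,D_2$ of size $a$, a set $F$ of size $t-1$, and sets $B_i^0,B_i^1$ of size $M$ for each $i\in[\nu]$. Let $\mathcal X$ be the family consisting of the singletons in $D_1\cup D_2$ and all pairs $\{d,d'\}$ with $d\in B_i^0$, $d'\in B_i^1$ and $i\in[\nu]$. Put
\[
  h=2a+\nu M,\qquad n_1=L+1+t|\mathcal X|.
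\]
Let $p$ be the least power of two with $p\ge h+t$ and $p^\eta>2(t+1)n_1$. Set
\[
  k=p+(t-1)+h,\qquad \eps=\frac{(t+1)n_1}p,\qquad \lambda=v^2p(p-1),\qquad w=\frac\lambda{v^2}.
\]
Then $L<k<2p$, and so $\eps<\frac12p^{-1+\eta}<k^{-1+\eta}$. The election has three components.

\begin{enumerate}
\item \textbf{Clique gadget.} With $z=\binom s2$, there are $L\lambda-zw$ sponsors approving $V\cup D_1$. For each $e\in E$ there are $w$ edge voters approving $(V\setminus e)\cup D_2$. If $e$ is an $(i,b)$-edge, they also approve $B_i^{1-b}$. There are fewer than $\lambda$ edge voters in all.
\item \textbf{Guards.} For each $X\in\mathcal X$ there are $t\lambda$ voters approving exactly $F\cup X$.
\item \textbf{Party gadget.} There is an isolated copy of $\mathcal P(p,t,\eps)$. Its multiplicities are integral, and it has $(p-n_1)\lambda$ voters.
\end{enumerate}
The first two components have at most $n_1\lambda$ voters. The total is at most $p\lambda\le k\lambda$, and we pad to make the quota $\lambda$.

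\paragraph{High-level intuitions.}
A variable is now represented by two large bundles, so that a single disagreement with $x$ gives a clique group all the satisfaction it needs. The guards prevent the committee from mixing the two bundles. They bring many voters, and hence many extra seats. The party gadget absorbs these seats, and it does so with a small $\eps$ because it is much larger than everything else.

\paragraph{Formal proof for the validity of the construction.}

\begin{proposition}\label{prop:guards}
Suppose $W$ gives every $t$-cohesive group average satisfaction at least $t-1+k^{-1+\eta}$. Then $W$ contains $F$, contains at least $p$ candidates of the party gadget, and meets every $X\in\mathcal X$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:party}(iv) gives the $p$ candidates. The guards of $X$ are $t$-cohesive and have identical ballots, so $|W\cap(F\cup X)|\ge t$. Hence $W$ meets $X$. Taking $X$ to be a singleton shows $F\subseteq W$.
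\end{proof}

\paragraph{Completeness.}
Take $x$ as in~\eqref{eq:yes}. Let $W$ consist of $F\cup D_1\cup D_2$, the sets $B_i^{x_i}$, and one candidate from each party. Then $|W|=k$. Guards have satisfaction at least $t$, and voters of the clique gadget have satisfaction at least $a\ge1$. Let $H$ be $\ell$-cohesive. If it meets the party gadget, Lemma~\ref{lem:party}(v) applies. Three cases remain.
\begin{itemize}
\item $H$ contains only guards. Either they all guard the same set, so $|H|\le t\lambda$, or $H$ has at most $|F|+1=t$ common candidates. In both cases $\ell\le t\le\avg_W(H)$.
\item $H$ contains a guard and a voter of the clique gadget. These two share at most one candidate, so $\ell=1\le\avg_W(H)$.
\item $H$ lies in the clique gadget, which has fewer than $(L+1)\lambda$ voters. Then $\ell\le L$, and $\avg_W(H)\ge a$ settles the case $\ell<L$. If $\ell=L$, then by its size $H$ contains both a sponsor and an edge voter. Its common candidates therefore lie in $V$, and $H=K(S)$ for an $s$-clique $S$ by Lemma~\ref{lem:clique}. Choose $i$ with $\xi(S)_i\ne x_i$. At least $w$ members of $H$ approve $B_i^{x_i}$, so $\avg_W(H)\ge wM/(L\lambda)=L$.
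\end{itemize}

\paragraph{Soundness.}
Let $\varphi$ be a no-instance, and suppose $W$ avoids the first alternative in (ii). By Proposition~\ref{prop:guards}, $W$ contains $F\cup D_1\cup D_2$ and at least $p$ candidates of the party gadget. If $W$ misses a candidate of $B_i^0$, it must contain all of $B_i^1$. So there is an $x$ with $B_i^{x_i}\subseteq W$ for all $i$. These candidates fill all $k$ seats, and hence $W$ avoids $V$ and every $B_i^{1-x_i}$. By~\eqref{eq:yes}, some $s$-clique has $\xi(S)=x$. Every member of the $L$-cohesive group $K(S)$ has satisfaction exactly $a$. This proves Lemma~\ref{lem:gap}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}(a)]
Apply Lemma~\ref{lem:gap} with $t=1$, $L=v$ and $a=L-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The first claim follows from Theorem~\ref{thm:tau}. Otherwise fix $t$ with $f(t)>t-1$, and let $\eta=1/2$. Let $u_0\ge t$ be a constant with $t-1+u_0^{-1/2}\le f(t)$.

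Suppose $f$ is steadily unbounded. Increase $u_0$ so that $f(\ell^c)\ge f(\ell)+1$ for all $\ell\ge u_0$, and put $u=\max\{u_0,v\}$. There is a level $L$ with $u<L\le u^c$ and $\lceil f(L)\rceil>\lceil f(L-1)\rceil$. Let $a=\lceil f(L-1)\rceil$, so that $1\le a<f(L)\le L$, and apply Lemma~\ref{lem:gap}. The committee in (i) satisfies $f$-AJR, because $f(\ell)\le\min\{\ell,a\}$ for $\ell<L$. Both alternatives in (ii) violate $f$-AJR, because $k>u_0$ and $a<f(L)$.

Suppose instead that $f$ is constant from level $\ell_0$ on. Only levels $\ell\le\ell_0$ need checking. As in~\cite{JF22}, we can enumerate all sets of $\ell$ candidates and test the $\lceil\ell n/k\rceil$ least satisfied voters who approve the whole set. So the problem is in NP.

For NP-hardness, take a \textsc{Vertex Cover} instance with bound $b$, at most the number of vertices. Use only the guards and the party gadget of the construction above. The candidates outside $F$ and the party gadget are the vertices and one new candidate $y$. Let $\mathcal X$ consist of the edges and $\{y\}$, and put $h=b+1$ and $n_1=t|\mathcal X|$. Choose $p$, $k$ and $\eps$ as before, with $p\ge u_0$ as well, and let $\lambda=p(p-1)$. By Proposition~\ref{prop:guards}, an $f$-AJR committee contains a vertex cover of size at most $b$. Conversely, take a vertex cover of size exactly $b$ and add $y$, $F$ and one candidate from each party. This committee satisfies AJR, by Lemma~\ref{lem:party}(v) and the first case of the completeness proof.
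\end{proof}

\section{Complexity Result for SJR}

\begin{theorem}\label{thm:sjr}
Let $f$ be a demand that is nondecreasing in $\ell$. Suppose there is an $\eta>0$ such that, for every sufficiently large $k$, some level $L$ satisfies
\[
  k^\eta\le L<k\qquad\text{and}\qquad\lceil f(L-1,k)\rceil<\lceil f(L,k)\rceil\le k/3.
\]
Then $f$-\SJRE{} is $\ThetaTwo$-complete.
\end{theorem}

The notion of $(\alpha,\beta)$-individual representation~\cite{BIMP25} is $f$-SJR for $f(\ell,k)=\max\{0,(\ell-\beta)/\alpha\}$.

\begin{corollary}\label{cor:IR}
Let $\alpha(k)\ge1$ and $\beta(k)\ge0$ be rational and computable in time polynomial in $k$. Suppose $\alpha(k)\le k/4$ and $\beta(k)<k-1$ for all large $k$. Then deciding whether some committee provides $(\alpha,\beta)$-individual representation is $\ThetaTwo$-complete.
\end{corollary}

\begin{proof}
If $\beta\ge\sqrt k$, take $L=\lfloor\beta\rfloor+1\le k-1$, where $\lceil f\rceil$ jumps from $0$ to $1$. Otherwise, $f$ grows by at least $1$ between the levels $\lceil\sqrt k\rceil$ and $\lceil\sqrt k\rceil+\lceil\alpha\rceil$. So $\lceil f\rceil$ jumps at some level $L$ in this range, and $\lceil f(L,k)\rceil\le L\le k/3$ for large $k$. Theorem~\ref{thm:sjr} applies with $\eta=1/2$.
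\end{proof}

The bound on $\beta$ is optimal, as a committee always exists for $\beta\ge k-1$~\cite{BIMP25}. Indeed, only level $k$ then matters, and if a $k$-cohesive group exists, all voters agree on $k$ candidates.

\subsection{Membership in $\ThetaTwo$}

The counting argument of Ai and Tao~\cite{AT26} carries over, and we include it for completeness. Let $d_i$ be the highest level of a cohesive group containing voter $i$, with $d_i=0$ if there is none. A committee satisfies $f$-SJR if and only if $S_W(i)\ge f(d_i,k)$ whenever $d_i\ge1$. Lower bounds on the $d_i$ have short certificates, so binary search finds $\sum_id_i\le nk$ with $O(\log(nk))$ NP queries. One more query asks for certified lower bounds $d_i'\le d_i$ with the same sum, together with a committee meeting the demands $f(d_i',k)$. Equality of the sums forces $d_i'=d_i$, so this query decides the problem.

\subsection{Reduction from \vcmember}

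Let $(G,u)$ be an instance with $v\ge2$ vertices, and put $b=v-1$. Write $\vc$ and $\ind$ for the vertex cover number and the independence number. The instance is a yes-instance if and only if $\vc(G-u)+1\le\vc(G)$. Since $\vc(G)=v-\ind(G)$, this is equivalent to
\begin{equation}\label{eq:budget}
  \vc(G-u)+\ind(G)\le b.
\end{equation}

\paragraph{The construction.}
Choose $k\ge\max\{3v,v^{1/\eta}\}$, polynomial in $v$ and large enough for the hypothesis of Theorem~\ref{thm:sjr}. Find a level $L$ as in that hypothesis with $L\ge v$; one exists since $k^\eta\ge v$, and only $v\le L<k$ and the two inequalities on $f$ are used below. Put $a=\lceil f(L,k)\rceil-1$. Then $0\le a<L$ and $a+1\le k/3$. Satisfaction $a$ meets the demand at every level below $L$, while level $L$ requires $a+1$.

For $j\in[v]$, form a graph $G_j$ from the complement of $G$ as follows. Add $v-j$ vertices adjacent to all other vertices, and then add isolated vertices until there are $L+v$ vertices. Then $G_j$ has a $v$-clique if and only if $j\le\ind(G)$. Let $V_j$ be its vertex set, and put $z=\binom v2$.

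The candidates form the following disjoint sets: $V_1,\dots,V_v$, the vertices of $G-u$, a set $D$ of size $a$, a set $Y$ of size $k-a-b$, and the filler sets described below. Since $|Y|\ge a+1$, we can fix $D'\subseteq Y$ of size $a+1$. Let $\mathcal X$ consist of the singletons in $Y$ and the edges of $G-u$. The voters are as follows.
\begin{enumerate}
\item \textbf{Query voters.} For each $j\in[v]$, one voter $q_j$ approves $V_j\cup D$.
\item \textbf{Edge voters.} For each $j\in[v]$ and each edge $e$ of $G_j$, one voter approves $(V_j\setminus e)\cup D'$.
\item \textbf{Guards.} For each $X\in\mathcal X$ there are $k+1$ classes of $z+1$ voters. Each class has its own set of $L$ fillers, and its members approve $D\cup X$ and these fillers.
\item \textbf{Universal voters.} Let $\lambda$ be the number of voters listed so far. Add $L\lambda-z-1$ voters who approve every candidate.
\end{enumerate}
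There are fewer than $(L+1)\lambda\le k\lambda$ voters, and we pad to make the quota $\lambda$. In particular, no group is cohesive at a level above $L$. For each $j$, Lemma~\ref{lem:clique} applies to $V_j$ with $s=v$ and $w=1$, the sponsors being $q_j$ and the universal voters.

\paragraph{High-level ideas.}
All the cohesive groups at level $L$ share the universal voters. A new constraint therefore costs only a few voters instead of $L$ quotas, which is what allows $L$ to be as large as $k-1$. The guards reserve all but $b$ seats and demand a vertex cover of $G-u$. Exactly $\ind(G)$ query voters each demand one further seat.

\paragraph{Formal proof for the validity of the construction.}

\begin{proposition}\label{prop:query}
The voter $q_j$ lies in an $L$-cohesive group if and only if $j\le\ind(G)$.
\end{proposition}

\begin{proof}
If $G_j$ has a $v$-clique $S$, then $K(S)$ is such a group. Conversely, let $H\ni q_j$ be $L$-cohesive. By its size, $H$ contains a voter $i\ne q_j$ who is not universal. Unless $i$ is an edge voter of $G_j$, the ballots of $i$ and $q_j$ intersect in a subset of $D$, which is impossible as $|D|<L$. So $i$ is an edge voter of $G_j$, and all common candidates of $H$ lie in $V_j$. By Lemma~\ref{lem:clique}, $G_j$ has a $v$-clique.
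\end{proof}

\paragraph{Soundness.}
Let $W$ satisfy $f$-SJR. Each class of guards forms an $L$-cohesive group with the universal voters, so each guard has satisfaction at least $a+1$. For every $X\in\mathcal X$, one of its $k+1$ classes has no filler in $W$. Hence $|W\cap(D\cup X)|\ge a+1$. The singletons give $D\cup Y\subseteq W$, and the edges show that $W$ contains a vertex cover of $G-u$. By Proposition~\ref{prop:query}, $W$ also meets $V_j$ for every $j\le\ind(G)$. Since $|D\cup Y|=k-b$, inequality~\eqref{eq:budget} follows.

\paragraph{Completeness.}
Suppose~\eqref{eq:budget} holds. Elect $D\cup Y$, a minimum vertex cover of $G-u$, and one candidate from $V_j$ for each $j\le\ind(G)$. Fill any remaining seats arbitrarily. Every voter with a nonempty ballot has satisfaction at least $a+1$, except possibly the voters $q_j$ with $j>\ind(G)$. These have satisfaction at least $a$, and by Proposition~\ref{prop:query} they lie only in groups of level below $L$. So the committee satisfies $f$-SJR. This completes the proof of Theorem~\ref{thm:sjr}.

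\end{document}
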